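# How Many Order Statistics Identify an Auction Model?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing results on auctions with discrete unobserved heterogeneity and incomplete bid data rely on rank conditions, and often on an instrument. We determine what is identified without either. First, any $K$ consecutive order statistics identify every model with at most $K$ states if and only if there are at least $2K-1$ bidders. Second, we find the exact data requirement in the two standard formats. Given enough bidders, the $m$ highest sealed bids identify $m$ states and no more. In ascending auctions, the $m$ highest losing bids identify exactly $m$ states when $m\le 2$ and exactly $m+1$ when $m\ge3$. The results allow unobserved, state-dependent entry and yield confidence sets that shrink uniformly over all continuous bid distributions.

## 1 Introduction

Bidders usually know things about an auctioned item that the analyst does not. A flexible way to model such unobserved heterogeneity (UH) is to let each auction be in one of $K$ states, each with its own unrestricted value distribution. Many data sets, however, record only a few ranked bids, such as the three best sealed bids or the last dropout prices of an ascending auction. How many states can such data distinguish?

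For $K=1$, one order statistic is enough (Athey and Haile, 2002). For $K\ge2$, the known answers are conditional. Mbakop (2021) and Luo and Xiao (2023) identify the model when matrices built from the latent distributions have full rank. In their most economical forms, both results also use an instrument. Ascending auction theory does not imply the rank conditions. They fail, for instance, when three states differ only in the proportion of two kinds of buyers.

This paper answers the question assuming only that bid distributions are continuous. Our first result is that $K$ consecutive order statistics identify every model with at most $K$ states, provided there are $n\ge 2K-1$ bidders. The distributions may cross, be linearly dependent, or coincide on parts of their supports. With fewer bidders, identification fails even if all bids are recorded. It also fails with any $2K-2$ randomly selected bids. In this sense, $K$ ranked bids do the work of $2K-1$ unranked ones.

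Our second result gives the exact threshold in the two common data formats. Subject to $n\ge2K-1$, the largest identified number of states $K$ is as follows.

| Number of recorded bids | $1$ | $2$ | $3$ | $m\ge3$ |
|---|---|---|---|---|
| Best bids, sealed-bid auction | 1 | 2 | 3 | $m$ |
| Highest losing bids, ascending auction | 1 | 2 | 4 | $m+1$ |

Additional bidders never raise these limits. Once three losing bids are recorded, observing the winner's value would not raise the limit either.

Because the results have no exceptional parameter values, they also give uniformly consistent estimation without any separation between states.

### Literature Review

Hu, McAdams, and Shum (2013) identify first-price auctions with nonseparable UH from three unordered bids, obtaining full rank from monotonicity. With ranked bids, Mbakop (2021) uses any five order statistics, or three and an instrument. His conditions hold generically in second-price auctions. The closest paper is Luo and Xiao (2023). They observe that the joint density of consecutive order statistics factors on the ordered region. Under a rank condition, they identify the model from two such statistics and an instrument, or from three. We start from their factorization. These papers cover any $K$ when their rank conditions hold, so our results do not contain theirs. Our lower bounds show that some condition of this kind is unavoidable for that purpose.

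Continuous UH is studied under injectivity conditions by Luo, Sang, and Xiao (2024). It is studied under separability by Hernández, Quint, and Turansick (2020), Freyberger and Larsen (2022), Cho, Luo, and Xiao (2024), and Luo (2026).

In statistics, Vandermeulen and Scott (2019) show that $2K-1$ fully observed draws per group are necessary and sufficient to identify all $K$-component nonparametric mixtures. The same count appears for binomial mixtures in Teicher (1963). We show that, for continuous distributions on the line, only $K$ of those draws need be seen. Our main outside tool is the splitting theorem of Lovitz and Petrov (2023).

Section 2 sets out the models. Section 3 develops two properties of consecutive order statistics. Section 4 contains the results, and Section 5 concludes. Longer proofs are in the Appendix.

## 2 Auction Models

There are $n\ge2$ symmetric, risk-neutral bidders with private values. State $k$ occurs with probability $p_k$ and is known to the bidders but not to the analyst. Given the state, values are i.i.d. from $\Phi_k$, and bids are i.i.d. from a continuous distribution function $F_k$.

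A *model* is a probability measure $\mu=\sum_k p_k\delta_{F_k}$ on continuous distribution functions. This notation ignores labels and merges identical states. Let $\mathcal M_K$ be the set of models with at most $K$ states.

Write the ordered bids as $X_{1:n}\le\dots\le X_{n:n}$. The analyst knows $n$ and observes a *block*
$$(X_{a:n},\dots,X_{a+m-1:n})$$
of $m$ consecutive order statistics with known ranks. Let $P_F$ be the law of the block when bids are i.i.d. from $F$. The block *identifies* $\mathcal M_K$ if the map $\mu\mapsto\sum_kp_kP_{F_k}$ is injective on $\mathcal M_K$. In that case the data determine the number of states, their probabilities, and their bid distributions.

### 2.1 The Ascending Auction Model

In a button auction, each bidder plans to drop out at her value, so $F_k=\Phi_k$. The winner's value is never revealed. The $m$ highest losing bids form the block $(X_{n-m:n},\dots,X_{n-1:n})$.

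### 2.2 The First-Price Auction Model

Under the regularity conditions of Guerre, Perrigne, and Vuong (2000), a bidder who bids $x$ in state $k$ has value
$$\xi_k(x)=x+\frac{F_k(x)}{(n-1)F_k'(x)}. \tag{1}$$
Hence $F_k$ determines $\Phi_k$. Conversely, their Theorem 1 implies that a smooth bid distribution with positive density on a compact interval arises in equilibrium if $\xi_k'>0$. The $m$ best bids form the block with $a=n-m+1$, or $a=1$ in a procurement auction.

**Remark.** In both formats it suffices to identify $\mu$. Our counterexamples for first-price auctions will be equilibrium bid distributions.

## 3 Order Statistics

Let $m\ge2$, and put
$$e=m-2,\qquad b=n-a-e .$$
Then $a,b\ge1$. The block contains the lowest bid exactly when $a=1$, and the highest exactly when $b=1$.

After an increasing change of variable, all distribution functions are continuous on $[0,1]$, with $F(0)=0$ and $F(1)=1$. The *reflection* $F(x)\mapsto1-F(1-x)$ exchanges the roles of $a$ and $b$.

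Subtracting two observationally equivalent models gives distinct $F_1,\dots,F_N$ and real numbers $c_k$ with
$$\sum_{k=1}^N c_kP_{F_k}=0. \tag{2}$$
This section derives consequences of (2).

### 3.1 Moments of Consecutive Order Statistics

Define the signed measure $\nu_x=\sum_kc_k\delta_{F_k(x)}$ on $[0,1]$. We say that it *annihilates* a function whose integral is zero. The distribution function of $X_{i:n}$ is $\psi_i(F)$, where
$$\psi_i(t)=\sum_{j\ge i}\binom njt^j(1-t)^{n-j},\qquad \psi_i'(t)\propto t^{i-1}(1-t)^{n-i}.$$
By (2), every $\nu_x$ annihilates $1,\psi_a,\dots,\psi_{a+m-1}$. In particular, $\nu_0=\nu_1=0$.

The next lemma is an integrated form of the factorization in Luo and Xiao (2023).

**Lemma 1 (Moments).** *If (2) holds, $0\le j\le e$, $x\le z$, and $y_1,\dots,y_j\in[x,z]$, then*
$$\sum_kc_k\,F_k(x)^a\,F_k(y_1)\cdots F_k(y_j)\,[1-F_k(z)]^b=0. \tag{3}$$

*Proof.* The points $x,y_1,\dots,y_j,z$ cut $[0,1]$ into cells whose probabilities sum to one. So $F(y_1)\cdots F(y_j)$ can be written as a homogeneous polynomial of degree $e$ in these probabilities. The summand in (3) is therefore $c_k$ times a fixed linear combination of multinomial probabilities, each with at least $a$ bids in the first cell and at least $b$ in the last.

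In each such event, the number $i$ of bids at or below a cut point $y$ lies between $a$ and $a+e$. The statement that this number equals $i$ reads $X_{i:n}\le y<X_{i+1:n}$, which involves only the block. Now apply (2). ∎

### 3.2 Removing the Ordering

The restriction $x\le y_i\le z$ is the main obstacle to using (3). Luo and Xiao (2023) respect it by placing the arguments in separate intervals. We show that it can be dropped within suitably chosen intervals.

**Lemma 2 (Unordering).** *If (2) holds, $[0,1]$ can be divided into finitely many closed segments with the following property. For each segment $I=[x',x'']$, equation (3) holds whenever*
$$x\in I,\qquad z\ge x',\qquad y_1,\dots,y_j\in[x',\max\{z,x''\}].$$
*In particular, it holds for all arguments in $I$, in any order.*

*Proof.* Define subspaces of $\mathbb R^N$ by
$$V_x=\operatorname{span}\{(F_k(s)^a)_k:s\le x\},\qquad W_x=\operatorname{span}\{([1-F_k(s)]^b)_k:s\ge x\}.$$
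They are monotone in $x$, so they change only finitely often. Choose the segments so that both are constant, say $V$ and $W$, on each open interval $(x',x'')$. By continuity, $(F_k(x)^a)_k\in V$ and $([1-F_k(z)]^b)_k\in W$ for all $x,z\in I$.

Suppose $z\in I$ and all $y_i\in(x',x'')$. Then $V$ is spanned by vectors evaluated to the left of all the $y_i$, and $W$ by vectors evaluated to their right. So (3) follows from Lemma 1 by linearity. If $z>x''$ and all $y_i\in(x',z]$, the same argument applies using $V$ alone. Continuity in the $y_i$ gives the endpoint cases. ∎

## 4 Main Results

### 4.1 Identification with Known Competition

Define
$$D=\begin{cases}2m+2&\text{if }m\ge3\text{ and the block contains neither }X_{1:n}\text{ nor }X_{n:n},\\ 2m&\text{otherwise.}\end{cases}$$
We show that (2) has only the trivial solution when $N\le\min\{D,n+1\}$. We first classify the dependencies that can occur on one segment. We then rule them out using the other segments. Last, we match the states across segments.

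**Dependencies on One Segment.** For a continuous nondecreasing $g:I\to[0,1]$, define the product tensor
$$T(g)=g^a\otimes(1,g)^{\otimes e}\otimes(1-g)^b .$$
The outer factors lie in $C(I)$, and $(1,g)\in\mathbb R\oplus C(I)$. The tensor is nonzero unless $g\equiv0$ or $g\equiv1$. By Lemma 2,
$$\sum_kc_kT(F_k|_I)=0 \tag{4}$$
on each segment.

A *circuit* is a minimal linearly dependent family of nonzero vectors. Every nonzero vector that appears with nonzero coefficient in a linear relation belongs to a circuit formed from such vectors. We use two facts about a circuit of $L$ product tensors with at least two positions.

- **(S1)** If the factors in position $i$ span a space of dimension $d_i$, then $L\ge2+\sum_i(d_i-1)$.
- **(S2)** The factors in any one position cannot be divided into two nonempty groups whose spans meet only in zero.

Fact (S1) follows from Theorem 4 of Lovitz and Petrov (2023). That theorem says that a family of product tensors whose span has dimension at most $\sum_i(d_i-1)$ divides into two nonempty groups whose spans meet only in zero. A circuit has no such division, and its span has dimension $L-1$. For (S2), projecting onto one span along the other would produce a shorter relation. Both facts remain valid when several positions are treated as one.

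**Lemma 3 (Circuits).** *Let $g_1,\dots,g_L$ be distinct, and let $T(g_1),\dots,T(g_L)$ be a circuit with $L\le\min\{D,n+1\}$. Then one of the following holds.*

- **(C)** *All $g_k$ are constant.*
- **(P)** *The $g_k$ are nonconstant and proportional, and $L\ge e+b+2$.*
- **(Q)** *The $1-g_k$ are nonconstant and proportional, and $L\ge e+a+2$.*
- **(E)** *$m=2$, $L=4$, and for any nonzero numbers $\gamma_1,\dots,\gamma_4$ there is an $x\in I$ with $\sum_k\gamma_k\delta_{g_k(x)}\ne0$.*

**Identification within Segments.** For an interval $J$, write $c^J=\sum_kc_k\delta_{F_k|_J}$. Thus $c^J=0$ says that the two models agree once their distribution functions are restricted to $J$.

Dependencies of types (C), (P), and (Q) do exist on a single interval. The next lemma shows that they cannot be joined to form a solution of (2).

**Lemma 4 (Segments).** *If (2) holds with $N\le\min\{D,n+1\}$, then $c^I=0$ for every segment $I$.*

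**Matching across Segments.** Distribution functions may meet at the boundary between two segments. Two models could then contain the same pieces but connect them differently. The dependence among the order statistics excludes this.

**Lemma 5 (Matching).** *If (2) holds with $N\le\min\{D,n+1\}$, then $c^{[0,1]}=0$.*

For $m=1$, two distinct parents give distinct, hence linearly independent, probability laws, because $\psi_a$ is strictly increasing. Together with Lemma 5, this proves the following theorem.

**Theorem 1.** *For any block of $m$ consecutive order statistics and any $N\le\min\{D,n+1\}$ distinct continuous distribution functions, the laws $P_{F_1},\dots,P_{F_N}$ are linearly independent.*

**Limits to Identification.** We next give three obstructions. The first is known (Teicher, 1963; Vandermeulen and Scott, 2019). The other two persist however many bidders there are.

**Lemma 6 (Counterexamples).**

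1. *If $n\le2K-2$, all $n$ bids together do not identify $\mathcal M_K$.*
2. *For any $n\ge s\ge1$, the $s$ highest bids do not identify $\mathcal M_{s+1}$. Neither do the $s$ lowest.*
3. *One order statistic does not identify $\mathcal M_2$. Two consecutive ones do not identify $\mathcal M_3$.*

*In parts 1 and 2, the bid distributions in each model can be chosen stochastically ordered, with smooth positive densities on a common support. They can also be chosen to be first-price equilibrium bid distributions.*

We can now state the main result.

**Theorem 2.**

**(a)** *A block of $m\ge K$ consecutive order statistics identifies $\mathcal M_K$ if and only if $n\ge2K-1$.*

**(b)** *The $m$ highest bids, or the $m$ lowest, identify $\mathcal M_K$ if and only if*
$$n\ge2K-1\quad\text{and}\quad K\le m .$$

**(c)** *The $m$ highest losing bids of an ascending auction identify $\mathcal M_K$ if and only if*
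$$n\ge2K-1\quad\text{and}\quad K\le\begin{cases}m,&m\le2,\\ m+1,&m\ge3.\end{cases}$$

*Under these conditions, the state-specific value distributions are identified as well.*

*Proof.* The difference of two models in $\mathcal M_K$ involves at most $2K$ distributions. So Theorem 1 gives identification whenever $2K\le\min\{D,n+1\}$. This covers all cases with $K\le m$.

In (c) with $K=m+1$ and $m\ge3$, we have $b=2$ and $a=n-m\ge m+1$. Hence $D=2m+2=2K$, and this case is covered too.

Necessity follows from Lemma 6. For (c), use part 3 when $m\le2$, and part 2 with $s=m+1$ when $m\ge3$. Section 2 converts bids into values. ∎

**Remark.** With two states and at least three bidders, two consecutive order statistics suffice. Both the instrument and the rank condition in Theorem 1 of Luo and Xiao (2023) can then be dropped. Three losing bids identify every four-state model with seven or more bidders.

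### 4.2 Identification with Unknown Competition

Theorem 2 places no restriction on supports, so it also accommodates unobserved entry. Let $n$ now be the known number of potential bidders. In state $k$, each enters independently with unknown probability $q_k\in(0,1]$. Entrants' bids are i.i.d. from a continuous $F_k$ on $[0,\infty)$. States are distinct pairs $(q_k,F_k)$. An unobserved, state-dependent reserve price is one example.

The analyst sees whether the item was sold. She also sees the $m$ highest bids or, in an ascending auction, the $m$ highest losing bids. If fewer exist, she sees them all. The number of entrants is otherwise unobserved and may be correlated with the state.

**Theorem 3.** *Suppose there are at most $K$ states, and $(K,m,n)$ satisfies the conditions of Theorem 2(b) or 2(c), according to the format. Then the triples $(p_k,q_k,F_k)$ are identified up to labeling. So is the joint distribution of the state and the number of entrants.*

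*Proof.* Give each nonentrant an independent artificial bid from the uniform distribution $H$ on $[-1,0]$. In state $k$, the $n$ bids are then i.i.d. from the continuous distribution $\widetilde F_k=(1-q_k)H+q_kF_k$.

If the record contains $m$ bids, it equals the block of this enlarged sample. Otherwise it reveals the number of entrants, and the block can be completed with draws from $H$, whatever the state. So the data determine the law of the enlarged block. Theorem 2 identifies $(p_k,\widetilde F_k)$, and $\widetilde F_k$ determines $(q_k,F_k)$. ∎

### 4.3 Estimation and Inference

Return to known competition. Let $G_\mu$ be the joint distribution function of the block, and let $\widehat G$ be its empirical counterpart from $M$ independent auctions. Measure the distance between models by
$$\mathcal W(\mu,\mu')=\min_\pi\sum_{k,l}\pi_{kl}\,\|F_k-F_l'\|_\infty ,$$
where $F'_l$ are the components of $\mu'$ and $\pi$ ranges over couplings of the two weight vectors.

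Lower orthants form a Vapnik–Chervonenkis class. Hence $E\|\widehat G-G_\mu\|_\infty\le C_m/\sqrt M$ for a constant depending only on $m$ (van der Vaart and Wellner, 1996, Section 2.14). Let $\widehat\mu$ minimize $\|G_{\mu'}-\widehat G\|_\infty$ over $\mu'\in\mathcal M_K$, up to an error of $M^{-1/2}$. For $\alpha\in(0,1)$, define
$$\mathcal C_M=\{\mu'\in\mathcal M_K:\ \|G_{\mu'}-\widehat G\|_\infty\le C_m/(\alpha\sqrt M)\}.$$

**Theorem 4.** *Suppose $2K\le\min\{D,n+1\}$. Then*
$$\sup_{\mu\in\mathcal M_K}E_\mu\mathcal W(\widehat\mu,\mu)\to0 .$$
*The set $\mathcal C_M$ covers the true model with probability at least $1-\alpha$, for every $M$ and every $\mu\in\mathcal M_K$. Its $\mathcal W$-diameter is bounded by a nonrandom sequence that tends to zero and does not depend on $\mu$.*

The procedure needs only an upper bound on the number of states. It involves no rank test or discretization. We do not obtain a convergence rate.

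## 5 Conclusion

We have determined exactly how many unobserved states the most competitive bids identify, in sealed-bid and ascending auctions, without restricting how the state affects values. The bound $n\ge2K-1$ for complete data remains sufficient when only $K$ consecutive bids are recorded. Beyond our thresholds, additional assumptions or data are necessary.

Three questions remain open: whether $K$ nonconsecutive order statistics always suffice, the exact threshold for long blocks far from both extremes, and the best uniform rate of estimation.

## Appendix

We use the following fact about Chebyshev systems (Karlin and Studden, 1966, Chapter I). Suppose every nontrivial linear combination of $j$ continuous functions has at most $j-1$ zeros in an interval. Then a nonzero, finitely supported signed measure on that interval that annihilates them has at least $j+1$ atoms. If it has exactly $j+1$, their signs alternate.

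### A.1 Proof of Lemma 3

Write the relation as $\sum_k\gamma_kT(g_k)=0$, with all $\gamma_k\neq0$. Let $v$, $u$, and $w$ be the dimensions of the spans of $\{g_k^a\}$, $\{(1,g_k)\}$, and $\{(1-g_k)^b\}$. Since the $g_k$ are distinct, $u\ge2$. By (S1),
$$L\ge v+w+e(u-1). \tag{5}$$
Reflection exchanges $(a,v)$ with $(b,w)$.

**Step 1: $v=1$ or $w=1$.** Suppose $v=1$. Then $g_k=\lambda_kg$ with distinct $\lambda_k>0$. If $g$ is nonconstant, the relation gives
$$\sum_k\gamma_k\lambda_k^{a+j}(1-\lambda_kt)^b=0$$
for $j\le e$ and all $t$ in a nondegenerate interval. Comparing coefficients of $t$ yields
$$\sum_k\gamma_k\lambda_k^i=0,\qquad i=a,\dots,a+e+b. \tag{6}$$
By the Vandermonde determinant, $L\ge e+b+2$. This is (P).

If $g$ is constant, we are in case (C). Then $\sum_k\gamma_kg_k^{a+j}(1-g_k)^b=0$ for $j\le e$, so $L\ge e+2$. Neither count uses minimality of the relation.

By reflection, $w=1$ gives (Q) or (C). From now on, $v,w\ge2$.

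**Step 2: $u=2$ is impossible.** If $u=2$, then $g_k=\alpha+t_k\beta$ for continuous functions $\alpha,\beta$ and distinct numbers $t_k$. By monotonicity, the set where some $g_k$ is positive is an interval. On it, the direction of $(\alpha(x),\beta(x))$ is continuous. It is nonconstant because $v\ge2$, so it takes infinitely many values.

The $a$th powers of $a+1$ pairwise nonproportional affine functions are linearly independent. Hence the polynomials $(\alpha(x)+t\beta(x))^a$ span all polynomials in $t$ of degree at most $a$.

Likewise, the last factor yields all polynomials of degree at most $b$. The middle factors yield those of degree at most $e$. So $\sum_k\gamma_kt_k^i=0$ for all $i\le n$, which requires $L\ge n+2$.

Thus $u\ge3$. By (5), $n+1\ge L\ge2e+4$, so $a+b\ge3$.

**Step 3: $v=2$ and $a\ge2$.** Group the $g_k$ into proportionality classes. By (S2), there are at least three. We claim that representatives $f_1,f_2,\dots$ of the classes are linearly independent.

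On the interval where $\rho=f_1^a+f_2^a>0$, the function $\tau=f_2^a/\rho$ is continuous and nonconstant. Since $v=2$, we can write
$$f_j=\rho^{1/a}\ell_j(\tau)^{1/a}.$$
The $\ell_j$ are pairwise nonproportional affine functions, positive in the interior of the range of $\tau$.

As $1/a$ is not an integer, the $i$th derivative of $\ell_j^{1/a}$ is $\ell_j^{1/a}(\ell_j'/\ell_j)^i$ times a nonzero constant that does not depend on $j$. At an interior point, the numbers $\ell_j'/\ell_j$ are distinct. The Vandermonde determinant proves the claim.

Suppose $e\ge1$. Apply to one middle factor the linear functional that reads off the coefficient of $f_j$. This leaves a nontrivial relation within class $j$, with $e-1$ middle factors. By Step 1, the class has at least $e+b+1$ members if it is nonconstant, and at least $e+1$ otherwise. At most one class is constant, so
$$L\ge3e+2b+3 .$$
This exceeds $2e+4$ if $b=1$ and exceeds $2e+6$ if $b\ge2$. In either case $L>D$, a contradiction.

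Suppose $e=0$. Then $L=D=4$, so some class has one member. By the claim, no combination of the $g_k$ with four nonzero coefficients vanishes identically. This gives (E).

Reflection handles the case $w=2$, $b\ge2$. If $D=2m=2e+4$, then (5) forces $v=w=2$. Since $\max\{a,b\}\ge2$, the proof is complete in that case.

**Step 4: the case $D=2m+2$.** Here $e\ge1$ and $a,b\ge2$, so Step 3 gives $v,w\ge3$. By (5),
$$u=v=w=3,\qquad L=2e+6\ge8 .$$
Also $a+b\ge L-1-e\ge6$, so we may assume $a\ge3$. We derive a contradiction.

Work in $\mathbb R^L$ with coordinatewise operations. Put $\mathbf g(x)=(g_k(x))_k$ and
$$G=\operatorname{span}_x\mathbf g(x),\quad U=G+\mathbb R\mathbf 1,\quad V=\operatorname{span}_x\mathbf g(x)^a,\quad Z=\{q\in G:q^a\in V\}.$$
Then $\dim U=\dim V=3$. Let $VU$ be the span of all products of an element of $V$ and an element of $U$. Its dimension equals that of $\operatorname{span}\{g_k^a\otimes(1,g_k)\}$. Applying (S1) with the first two positions merged gives $L\ge\dim VU+2e+1$. Therefore
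$$\dim VU\le5. \tag{7}$$

*(i) Every two-dimensional subspace $G'\subset Z$ is spanned by two vectors with disjoint supports.*

Suppose the coordinate functionals that are nonzero on $G'$ fall into $h\ge2$ proportionality classes. The span of $\{q^a:q\in G'\}$ has dimension $\min\{h,a+1\}$ and lies in $V$. So $h\le3$.

If $h=3$, then $V$ is spanned by three vectors with disjoint supports. The $g_k^a$ then form three classes with independent representatives, contrary to (S2). Hence $h=2$, which proves (i).

If $\dim G=2$, the direction of $\mathbf g(x)$ takes infinitely many values, as in Step 2. Then $Z=G$, and (i) gives $v=2$, which is false. Since $\dim G=1$ would give $v=1$, we conclude that $G=U$.

The coordinate functionals on $U$ are distinct, and all equal one at $\mathbf 1$. They therefore define $L$ distinct points that span the dual projective plane.

*(ii) $Z$ contains at most one two-dimensional subspace.*

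By (i), each such subspace is spanned by vectors $q,\tilde q$ with $q\tilde q=0$. These define a pair of lines covering all $L$ points. Two different subspaces would give two different pairs.

Two different pairs of lines have at most four common points unless they share a line. If they share one, at most one common point lies off it. Since $L\ge8$ and the points span the plane, exactly one point would lie off the shared line. Then one vector $(1,g_k)$ would be outside the span of the others, contrary to (S2).

*(iii) $Z$ contains a curved arc.*

By (ii), the projectivization of $Z$ is a proper real algebraic subset of the projective plane. It is thus a finite union of points and analytic arcs (Bochnak, Coste, and Roy, 1998, Section 2.9). If an arc lies in a line, the whole line belongs to the set.

The set contains the directions of the nonzero $\mathbf g(x)$, which form a connected set not contained in a line. By (ii), some arc is not contained in a line.

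Lift this arc to an analytic map $s\mapsto q(s)\in Z$. On a suitable subinterval, $q,q',q''$ form a basis of $U$, no coordinate of $q$ vanishes, and $\theta=q'/q$ has distinct coordinates. The last property holds because no ratio $q_k/q_l$ with $k\ne l$ is constant.

Put $\omega=q''/q$. Then $U/q=\operatorname{span}\{\mathbf 1,\theta,\omega\}$. Differentiating $q^a$ shows that $V/q^a$ contains
$$\mathbf 1,\quad \theta,\quad (a-1)\theta^2+\omega,\quad (a-1)(a-2)\theta^3+3(a-1)\theta\omega+q'''/q. \tag{8}$$
Consequently $E=VU/q^{a+1}$ contains
$$\mathbf 1,\ \theta,\ \theta^2,\ \theta^3,\ \omega,\ \theta\omega,\quad\text{and}\quad \eta=(a-1)\theta^2\omega+\omega^2 .$$

*(iv) At every $s$, $\omega$ is a quadratic polynomial in $\theta$.*

Suppose first that $\omega$ is not a polynomial in $\theta$ of degree at most three. By (7), the vectors $\mathbf 1,\theta,\theta^2,\theta^3,\omega$ form a basis of $E$. So $(\theta-\theta_0)\omega=C(\theta)$ for a number $\theta_0$ and a polynomial $C$ of degree at most three.

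If $C(\theta_0)=0$, write $C(t)=(t-\theta_0)R(t)$. Then $\omega-R(\theta)\in E$ has exactly one nonzero coordinate. So one tensor $g_k^a\otimes(1,g_k)$ lies outside the span of the others, contrary to (S2).

If $C(\theta_0)\ne0$, expand $\eta$ in the basis and multiply by $(\theta-\theta_0)^2$. This gives a polynomial of degree at most six that vanishes at the $L\ge8$ coordinates of $\theta$. But it equals $C(\theta_0)^2\neq0$ at $\theta_0$, which is impossible.

Hence $\omega$ is a polynomial in $\theta$ of degree at most three. If its degree were three, $E$ would contain polynomials in $\theta$ of degrees $0,1,2,3,4,6$, contradicting (7). Its degree is at least two because $\mathbf 1,\theta,\omega$ are independent.

*(v) Conclusion.*

We now have $\omega=\kappa\theta^2+\kappa_1\theta+\kappa_0$ with $\kappa\ne0$. By interpolation, the coefficients are analytic in $s$. Since $\theta'=\omega-\theta^2$, the vector $q'''/q=\omega'+\theta\omega$ is a polynomial in $\theta$ of degree at most three, with cubic coefficient $\kappa(2\kappa-1)$.

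This vector lies in $U/q$, which consists of polynomials of degree at most two. So $\kappa=1/2$. The last two vectors in (8) then have degrees two and three, with leading coefficients $a-\frac12$ and $(a-1)(a-\frac12)$. Hence $\dim V\ge4$, a contradiction. ∎

### A.2 Proof of Lemma 4

By (4), Lemma 3 applies to circuits in the support of each $c^I$.

**Step 1: type (E) does not occur.** Otherwise $m=2$, $N=4$, all $c_k\neq0$, $a+b=n\ge3$, and $\nu_x\ne0$ for some $x$.

By Rolle's theorem, a nontrivial combination of $1,\psi_a,\psi_{a+1}$ has at most two zeros in $[0,1]$. So $\nu_x\ne0$ exactly when the four values $F_k(x)$ are distinct, and the signs of its atoms then alternate.

Let $(x_-,x_+)$ be a maximal interval of such points. Label the functions so that $F_1<F_2<F_3<F_4$ on it. At each endpoint $\nu=0$, so either all four values coincide or $F_1=F_2<F_3=F_4$.

In the second case, $c_2=-c_1$, $c_4=-c_3$, and $c_1c_3>0$. Then $\sum_kc_k\psi_a(F_k(x))\ne0$ inside the interval, which is false. So all four functions take a common value at $x_+$, necessarily positive. They also take a common value at $x_-$, necessarily below one.

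By reflection, assume $a\ge2$. Apply Lemma 2 with $x=x_+$ and with $z$ slightly below $x_+$ in the same segment. It shows that $\nu_z$ also annihilates $(1-t)^b$.

Consider a combination of $1,\psi_a,\psi_{a+1},(1-t)^b$ in which the last three coefficients are not all zero. Its derivative is $(1-t)^{b-1}$ times a nontrivial combination of $1,t^{a-1},t^a$. By Descartes' rule, the derivative has at most two zeros in $(0,1)$. So the combination has at most three zeros in $[0,1]$. The nonzero measure $\nu_z$ would therefore need five atoms, a contradiction.

**Step 2: each segment has a single type.** Suppose the support of $c^I$ contains a nonconstant function. It belongs to a circuit of type (P) or (Q). By reflection, assume type (P).

Every circuit of type (P) or (Q) has at least $D/2+1$ members. Any two such circuits in the support therefore share at least two functions. Two distinct nonconstant functions cannot both be proportional and have proportional complements. Hence all nonconstant functions in the support are multiples of one function $g$.

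Since $g^a$ and $1$ are linearly independent, (4) holds separately for the nonconstant functions. By (6), their contribution to $\nu_x$ annihilates $t^a,\dots,t^n$ for all $x\in I$. It therefore annihilates $\psi_a,\dots,\psi_{a+m-1}$. The contribution of the constant functions must annihilate these $m$ functions too.

A nontrivial combination of them vanishes at zero, and its derivative has at most $m-1$ zeros in $(0,1)$. So it has at most $m-1$ zeros in $(0,1]$. If the support contained a positive constant, it would thus contain at least $m+1\ge D/2$ of them. That would make $N>D$.

Each segment is therefore of one of three types.

- *Type C.* The support contains only constants or is empty. Then $\nu_x$ is constant on $I$.
- *Type P.* For all $x\in I$, $\nu_x$ annihilates $t^a,\dots,t^n$. At the right endpoint it is nonzero, because $g>0$ there.
- *Type Q.* For all $x\in I$, $\nu_x$ annihilates $(1-t)^b,\dots,(1-t)^n$. At the left endpoint it is nonzero.

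**Step 3: all segments are of type C.** Each polynomial $t^j(1-t)^{n-j}$ is divisible by $t^a$ or by $(1-t)^b$. A measure that annihilates both families above therefore annihilates all polynomials of degree at most $n$. If it has at most $n+1$ atoms, it is zero.

Suppose there is a segment of type P, and take the last one. At its right endpoint, $\nu$ is nonzero and annihilates the first family. The measure does not change across segments of type C. Since $\nu_1=0$, a segment of type Q must follow. At the left endpoint of the first such segment, the same nonzero measure annihilates both families. This is impossible.

By reflection, type Q is also impossible. So all segments are of type C, and $\nu_x=\nu_0=0$ everywhere. On a segment of type C, this means $c^I=0$. ∎

### A.3 Proof of Lemma 5

We proceed from right to left, starting with Lemma 4 on the last segment. Let $I=[x',x'']$ be a segment with $c^{[x'',1]}=0$. We show that $c^{[x',1]}=0$.

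Arrange the masses of $c^{[x',1]}$ in a matrix $(\gamma_{gh})$. Rows are distinct restrictions $g$ to $I$, and columns are distinct restrictions $h$ to $[x'',1]$. Delete zero rows and columns, and suppose the matrix is not empty. Say that $g$ *meets* $h$ if $\gamma_{gh}\ne0$.

Row sums vanish by Lemma 4, and column sums vanish by hypothesis. So every row and column has at least two nonzero entries. If $g$ meets $h$, then $g(x'')=h(x'')$. This value lies in $(0,1)$, because the value zero would determine the row and the value one would determine the column.

By Lemma 2,
$$\sum_{g,h}\gamma_{gh}\,g(x)^a\,\Pi(g,h)\,[1-h(z)]^b=0 \tag{9}$$
for $x\in I$ and $z\ge x''$. Here $\Pi$ is any polynomial of degree at most $e$ in the values of $g$ and $h$ at points of $[x',z]$.

Let $R$ be the number of rows. Let $g_0$ be a row with the fewest nonzero entries, and call that number $\rho$. Then $R,\rho\ge2$ and $R\rho\le D$. Fix a column $h_0$ that meets $g_0$.

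**Step 1: $R+\rho\le m+2$.** We combine equations (9) so that only the entry $(g_0,h_0)$ survives.

Choose another row $g_1$ that meets $h_0$. The functions $g_0^a$ and $g_1^a$ are distinct and have the same positive value at $x''$, so they are not proportional. Hence a combination of two evaluations $g\mapsto g(x)^a$ vanishes at $g_1$ but not at $g_0$.

Remove each remaining row $g_i$ with a factor $g(y)-g_i(y)$ in $\Pi$, choosing $y$ so that $g_0(y)\neq g_i(y)$. This uses $R-2$ factors.

For each column $h\ne h_0$ that meets $g_0$, let $d(h)=\inf\{y:h(y)\ne h_0(y)\}$. Let $h_1$ attain the largest value $d$. Then $h_1(d)=h_0(d)<1$. Choose $z_2>d$ with $h_1(z_2)\ne h_0(z_2)$.

The matrix with entries $[1-h_i(z_j)]^b$, for $i=0,1$ and $j=1,2$, is nonsingular at $z_1=d$. By continuity, it is nonsingular for some $z_1\in(d,z_2)$. A combination of the evaluations at $z_1$ and $z_2$ therefore removes $h_1$ but not $h_0$.

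Each of the other $\rho-2$ columns differs from $h_0$ at some point below $z_1$. So each can be removed by one admissible factor in $\Pi$.

In total, $\Pi$ has degree $R+\rho-4\le e$. Thus $\gamma_{g_0h_0}=0$, a contradiction.

Now note that
$$2(R+\rho)=R\rho+4-(R-2)(\rho-2).$$
If $D=2m$, Step 1 always applies. This proves Lemma 5, and hence Theorem 1, for every block with $D=2m$.

If $D=2m+2$, the only remaining case is $\{R,\rho\}=\{2,e+3\}$, where $e\ge1$ and $a,b\ge2$.

**Step 2: $R=2$ and $\rho=e+3$.** Remove the second row as in Step 1. Put $t_0=g_0(x'')$. The columns that meet $g_0$ define $e+3$ distinct continuous distribution functions $\tilde h=(h-t_0)/(1-t_0)$ on $[x'',1]$.

Let $P'_{\tilde h}$ be the law of the $e+1$ lowest of $e+b$ draws from $\tilde h$. Consider its joint survival function at $y_1\le\dots\le y_{e+1}=z$. On the relevant event, at most $e$ draws are at or below $z$. So the survival function is $[1-\tilde h(z)]^b$ times a polynomial of degree at most $e$ in the $\tilde h(y_i)$. By (9),
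$$\sum_h\gamma_{g_0h}P'_{\tilde h}=0 .$$

This block contains the minimum, and $e+3\le\min\{2(e+1),e+b+1\}$. The case of Theorem 1 already proved gives a contradiction.

**Step 3: $R=e+3$ and $\rho=2$.** Suppose some row has a value $t_1\ne g_0(x'')$ at $x''$. At least two rows have that value, since each column meets at least two rows. The single factor $g(x'')-t_1$ removes all of them. The construction in Step 1 then needs at most $R-3=e$ factors, and again gives a contradiction.

Otherwise all rows have the same positive value at $x''$, so no two are proportional. We claim that the $e+3$ tensors $g^a\otimes(1,g)^{\otimes e}$ are linearly independent.

If not, take a circuit among them. If its vectors $(1,g)$ span at least three dimensions, (S1) gives it at least $2e+3$ members. If they span two, the argument in Step 2 of Section A.1 gives it at least $a+e+2$ members. Both numbers exceed $e+3$, which proves the claim.

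A linear combination of equations (9), with $x$ and all $y_i$ in $I$, therefore isolates row $g_0$. Two evaluations in $z$ then remove its other column, as in Step 1. Again $\gamma_{g_0h_0}=0$, a contradiction. ∎

### A.4 Proof of Lemma 6

Let $\varphi\ge0$ be smooth on $[0,1]$, with $\varphi(x)=x$ on $[0,\frac12]$ and $\varphi=0$ near one. For small $\varepsilon>0$, put
$$F_j(x)=x+j\varepsilon\varphi(x).$$
We use the identity $\sum_{j=0}^s(-1)^j\binom sjQ(j)=0$, valid for polynomials $Q$ of degree less than $s$.

**Part 1.** Give $F_j$ a weight proportional to $\binom{2K-1}{j}$, for $0\le j\le2K-1$. Form one model from the even $j$ and another from the odd $j$. The joint density of the $n$ bids is a polynomial in $j$ of degree at most $n<2K-1$. So the two $K$-state models generate the same data.

**Part 2.** Let $\tau$ be a smooth increasing diffeomorphism of $[0,1]$ that equals the identity outside $[\frac18,\frac38]$, but not everywhere. For $j=0,\dots,s$, put
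$$\gamma_j=(-1)^j\binom sj(1+j\varepsilon)^{-(n-s+1)} .$$
In both models, state $j$ has a weight proportional to $|\gamma_j|$. The first model uses $F_j$ for even $j$ and $F_j\circ\tau$ for odd $j$. The second does the reverse. The models differ, since only the first contains the uniform distribution.

The difference of their laws is proportional to $\sum_j\gamma_j(P_{F_j}-P_{F_j\circ\tau})$. Under a parent $F$, the density of the $s$ highest bids at $y_1<\dots<y_s$ is a constant times
$$F(y_1)^{n-s}F'(y_1)\cdots F'(y_s).$$

If $y_1\ge\frac12$, this is the same for $F_j$ and $F_j\circ\tau$. If $y_1<\frac12$, then in either family it equals $(1+j\varepsilon)^{n-s+1}$ times a polynomial in $j$ of degree at most $s-1$. Each family's weighted sum then vanishes. So the two laws agree. Reflection gives the result for the lowest bids.

In parts 1 and 2, choose $\varepsilon$ small, and then choose $\tau$ sufficiently close to the identity in $C^2$. The distributions within each model are then stochastically ordered. They are also $C^2$-close to the uniform distribution, so their densities are positive and $\xi'>0$ in (1). The same holds for the procurement counterpart of (1).

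**Part 3.** For one order statistic, take any $F\ne\widetilde F$. Their equal mixture generates the same data as the single parent $\psi_a^{-1}\big(\frac12\psi_a(F)+\frac12\psi_a(\widetilde F)\big)$.

For two order statistics, take distinct continuous distribution functions $A_1,A_2$ on $[0,1]$ and $B_1,B_2$ on $[1,2]$. Define $B_3$ by
$$(1-B_3)^b=\tfrac12(1-B_1)^b+\tfrac12(1-B_2)^b .$$
Put $F_{ij}=(A_i+B_j)/2$, and consider the distinct models
$$\tfrac14\delta_{F_{11}}+\tfrac14\delta_{F_{12}}+\tfrac12\delta_{F_{23}}\qquad\text{and}\qquad\tfrac14\delta_{F_{21}}+\tfrac14\delta_{F_{22}}+\tfrac12\delta_{F_{13}} .$$

The number of bids below one has the same distribution in every state. Condition on this number. If it exceeds $a$, the law of the block depends only on $i$. If it is less than $a$, the law depends only on $j$. The two models have the same marginal distributions of $i$ and of $j$.

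If the number equals $a$, both models give
$$\Pr(X_{a:n}\le x,\ X_{a+1:n}>z)=\tfrac12[A_1(x)^a+A_2(x)^a]\,[1-B_3(z)]^b .$$
Hence they generate the same data. ∎

### A.5 Proof of Theorem 4

We first show that for every $\varepsilon>0$ there is a $\delta>0$ such that, for all $\mu,\mu'\in\mathcal M_K$,
$$\|G_\mu-G_{\mu'}\|_\infty\le\delta\quad\Longrightarrow\quad\mathcal W(\mu,\mu')\le\varepsilon. \tag{10}$$

Suppose not. Take a sequence of pairs with $\mathcal W>\varepsilon$ and $\|G_\mu-G_{\mu'}\|_\infty\to0$. Write each model with exactly $K$ components, allowing zero weights.

For each pair, let $H$ be the average of its $2K$ components. Each component has the form $\phi\circ H$, where $\phi$ is a $2K$-Lipschitz distribution function on $[0,1]$. Under a parent $F$, the distribution function of the block at $(x_1,\dots,x_m)$ is a fixed continuous function of $(F(x_1),\dots,F(x_m))$. Since $H$ is continuous, replacing each component by its $\phi$ changes neither distance.

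By the Arzelà–Ascoli theorem, the weights and the functions $\phi$ converge uniformly along a subsequence. The limiting models lie in $\mathcal M_K$, generate the same data, and are at distance at least $\varepsilon$. This contradicts Theorem 1 and proves (10).

By the definition of $\widehat\mu$,
$$\|G_{\widehat\mu}-G_\mu\|_\infty\le2\|\widehat G-G_\mu\|_\infty+M^{-1/2}.$$
Since $\mathcal W\le1$, Markov's inequality and (10) give
$$E_\mu\mathcal W(\widehat\mu,\mu)\le\varepsilon+\frac{2C_m+1}{\delta\sqrt M}$$
for all $\mu\in\mathcal M_K$. This proves uniform consistency.

Markov's inequality also gives the coverage of $\mathcal C_M$. Finally, the block distribution functions of any two members of $\mathcal C_M$ differ by at most $2C_m/(\alpha\sqrt M)$. So (10) bounds the diameter. ∎
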